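# Chow polynomials of uniform matroids and inversion sequences: a proof by the quotient rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coron proved that the Chow polynomial of every uniform matroid counts the ascents of an explicit set of inversion sequences. His proof uses two quadratic Gröbner bases, the semi-small decomposition and a rewriting analysis. We give a short elementary proof, by showing that the generating functions of the two sides satisfy the same differential equations. On the Chow side these equations come from the quotient rule. On the other side they come from cutting a sequence at its last zero.

## 1. The theorem

The *Chow ring* of a loopless matroid $M$ is the polynomial ring over $\mathbb Q$ with one variable $x_F$ of degree 1 for each nonempty flat $F$, modulo the relations
$$x_Fx_G=0\quad(F,G\text{ incomparable}),\qquad \sum_{F\ni i}x_F=0\quad(i\text{ in the ground set}).$$
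Its Hilbert series is the *Chow polynomial* $\mathrm H_M(t)$. The uniform matroid $U_{r,n}$ has rank $r$. Its flats are $[n]=\{1,\dots,n\}$ and the subsets of $[n]$ of size less than $r$.

For a finite integer sequence $w$, let $\operatorname{asc}(w)$ be the number of indices $i$ with $w_i<w_{i+1}$. An *inversion sequence* is an integer sequence $e=(e_1,\dots,e_n)$ with $n\ge1$ and $0\le e_i<i$. It is a *derangement sequence* if it has no two consecutive zeros and does not end in zero. In that case $n\ge 2$ and $e_2=1$. If $e_2,\dots,e_s$ is the first maximal run of nonzero entries, the *first peak* of $e$ is the inversion sequence
$$\operatorname{fp}(e)=(e_2-1,\dots,e_s-1).$$

Let $\mathcal D^0$ be the set of all inversion sequences. For $k\ge1$ put
$$\mathcal D^k=\{e:\ e\text{ is a derangement sequence and }\operatorname{fp}(e)\in\mathcal D^{k-1}\}.$$
Thus $\mathcal D^1$ is the set of all derangement sequences. Let $\mathcal D^k_n$ be the set of sequences of length $n$ in $\mathcal D^k$.

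**Theorem (Coron [3]).** *For all $0\le k<n$,*
$$t^k\,\mathrm H_{U_{n-k,n}}(t)=\sum_{e\in\mathcal D_n^k}t^{\operatorname{asc}(e)}.$$

### Previous work

For $k=0$ both sides are the Eulerian polynomial. This is classical for the left side; see [13] for the right side. For $k=1$ both sides are the derangement polynomial, by Hameister–Rao–Simpson [8] and Gustafsson–Solus [7]. Other formulas for $\mathrm H_{U_{r,n}}$ appear in [5, 6, 8, 9], and Brändén and Vecchi [2] proved that it is real-rooted.

For general $k$, the only proof of the theorem that I know is Coron's. It starts from a quadratic Gröbner basis for the Boolean Chow ring [4] and matches its normal monomials with permutations. It then iterates the semi-small decomposition [1] to construct a new presentation and a second Gröbner basis. Next it derives a recursive rule for multiplying a normal monomial by $x_{[n]}$, and determines the images of the iterates of this rule. Finally it passes to uniform matroids through a module isomorphism of Pagaria and Pezzoli [12].

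### What is new

The contribution of this note is the proof in Section 2. It treats all $k\ge0$ together. It uses none of the steps just listed, and it does not assume the cases $k=0,1$. The main observation is that the generating function of the left side is a quotient $B_k/(1-B_1)$ in which $B_k'=tB_{k-1}$.

The only input about Chow rings is the standard formula for their Hilbert series. Put
$$b_k(s)=\sum_{k\le a<s}t^a,$$
so that $b_k(s)=0$ for $s\le k$. The monomial basis of Feichtner and Yuzvinsky [6, Corollary 1] gives, for every loopless matroid,
$$\mathrm H_M(t)=\sum_{\varnothing=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_\ell}\ \prod_{i=1}^{\ell}b_1(\operatorname{rk}F_i-\operatorname{rk}F_{i-1}),\tag{1}$$
where the sum is over chains of flats and $\ell\ge0$. For completeness, the appendix derives (1) directly from the definition of the ring. A reader who knows (1) can skip it.

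## 2. Proof of the theorem

Let $q_{n,k}=\sum_{e\in\mathcal D^k_n}t^{\operatorname{asc}(e)}$, with $q_{0,k}=0$. Define formal power series
$$P_k=\sum_{n>k}t^k\,\mathrm H_{U_{n-k,n}}(t)\,\frac{z^n}{n!},\qquad Q_k=\sum_{n\ge1}q_{n,k}\,\frac{z^n}{n!}.$$
We show that both families satisfy the system
$$Y_0'=(1+Y_0)(1+tY_0),\qquad Y_k'=tY_{k-1}+tY_kY_0\quad(k\ge1),\tag{2}$$
where the prime means $\partial/\partial z$. This suffices: all the series have constant term zero, and (2) determines the coefficients of $z^{n+1}$ from those of $z^0,\dots,z^n$.

### Step 1. The Chow side

Apply (1) to $U_{n-k,n}$. Pair each chain $F_0\subsetneq\dots\subsetneq F_\ell\ne[n]$ with the same chain followed by $[n]$. Put $S_i=F_i\setminus F_{i-1}$ and $S=[n]\setminus F_\ell$. The rank jumps are the numbers $|S_i|$, followed by $|S|-k$ in the longer chain. Since $t^k\bigl(1+b_1(s-k)\bigr)=b_k(s)$ for $s>k$, we get
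$$t^k\,\mathrm H_{U_{n-k,n}}(t)=\sum_{(S_1,\dots,S_\ell,S)}b_1(|S_1|)\cdots b_1(|S_\ell|)\,b_k(|S|).$$
The sum is over ordered set partitions of $[n]$ with $|S|>k$. This restriction can be dropped, because $b_k(|S|)=0$ otherwise. For the same reason the sum vanishes when $n\le k$. Setting $B_k=\sum_{s\ge0}b_k(s)z^s/s!$, we conclude that
$$P_k=\sum_{\ell\ge0}B_1^{\ell}B_k=\frac{B_k}{1-B_1}.\tag{3}$$

From the definition, $b_k(s+1)=t\,b_{k-1}(s)$ for $k\ge1$, and $b_0(s+1)=1+t\,b_0(s)$. Also $B_0-B_1=\exp(z)-1$. Hence
$$B_k'=tB_{k-1}\quad(k\ge1),\qquad B_0'=\exp(z)+tB_0=(1-B_1)+(1+t)B_0.$$
In particular $B_1'=tB_0$, so the quotient rule applied to (3) gives
$$P_k'=\frac{B_k'}{1-B_1}+tP_kP_0.$$
The first term is $tP_{k-1}$ if $k\ge1$, and $1+(1+t)P_0$ if $k=0$. So the $P_k$ satisfy (2).

### Step 2. The inversion sequence side

Let $A_m(t)=\sum_{w\in\mathfrak S_m}t^{\operatorname{asc}(w)}$ be the Eulerian polynomial.

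**Lemma.** *For $j\ge0$ and $m\ge1$, the sum of $t^{\operatorname{asc}(u)}$ over all integer sequences $(u_1,\dots,u_m)$ with $1\le u_i\le j+i$ is $\binom{j+m}{m}A_m(t)$. In particular, taking $j=0$ gives $q_{m,0}=A_m(t)$.*

*Proof.* Given $u$, choose $w_m,w_{m-1},\dots,w_1\in[j+m]$ in this order, taking $w_i$ to be the $u_i$-th smallest of the $j+i$ letters not yet chosen. This is a bijection onto the words $w$ with $m$ distinct letters from $[j+m]$. Once $w_{i+1}$ is chosen, exactly $u_{i+1}-1$ of the remaining letters are smaller than it. So $w_i<w_{i+1}$ if and only if $u_i<u_{i+1}$. Each of the $\binom{j+m}{m}$ possible sets of letters therefore contributes $A_m(t)$. ∎

Cut an inversion sequence of length $n+1$ at its last zero:
$$e=(p,\,0,\,u).$$
Here $p$ has length $j\ge0$, $u$ has length $m\ge0$, and $j+m=n$. The prefix $p$ is empty or an arbitrary inversion sequence. Independently, the suffix $u$ is empty or an arbitrary sequence as in the Lemma. There is never an ascent into the zero, and there is an ascent out of it exactly when $u$ is nonempty.

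Weight each ascent by $t$. Then $p$ contributes $1$ if $j=0$ and $q_{j,0}$ otherwise. By the Lemma, $(0,u)$ contributes $1$ if $m=0$ and $t\binom nm q_{m,0}$ otherwise. Summing over $j+m=n$ gives
$$Q_0'=(1+Q_0)(1+tQ_0).$$

Now let $k\ge1$. For $e$ to lie in $\mathcal D^k$, the suffix $u$ must be nonempty. Assume that it is. There are two cases.

* **$p$ is empty.** Then $e$ is a derangement sequence with first peak $(u_1-1,\dots,u_n-1)$. So $e\in\mathcal D^k$ if and only if this sequence lies in $\mathcal D^{k-1}_n$.
* **$p$ is nonempty.** Then $e$ is a derangement sequence if and only if $p$ is one, and in that case $\operatorname{fp}(e)=\operatorname{fp}(p)$. So $e\in\mathcal D^k$ if and only if $p\in\mathcal D^k_j$.

Therefore
$$q_{n+1,k}=t\,q_{n,k-1}+t\sum_{\substack{j+m=n\\ j,m\ge1}}\binom nm q_{j,k}\,q_{m,0}\qquad(n\ge0),$$
which says that $Q_k'=tQ_{k-1}+tQ_kQ_0$. So the $Q_k$ also satisfy (2). Hence $P_k=Q_k$ for all $k$, and the theorem is proved. ∎

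## 3. Complements

**An example.** Take $n=5$ and $k=2$. The first case above gives nine sequences, one for each element of $\mathcal D_4^1$, with total weight $t(t+7t^2+t^3)$. The second gives the four sequences $(0,1,2,0,a)$ with $1\le a\le4$, each of weight $t^3$. The total is $t^2(1+11t+t^2)=t^2\,\mathrm H_{U_{3,5}}(t)$.

**The two classical identities.** Coron also rederives the Eulerian and derangement formulas, and both follow at once here. The theorem and the Lemma give $\mathrm H_{U_{n,n}}(t)=A_n(t)$.

For the second formula, let $d_n(t)$ count the fixed-point-free permutations $\sigma$ of $[n]$ by their excedances, that is, by the indices $i$ with $\sigma(i)>i$. Let $d_0=1$ and $\Delta=\sum_{n\ge0}d_n(t)z^n/n!$. In such a permutation of $[n+1]$, the cycle $(n+1,w_1,\dots,w_m)$ has $m\ge1$ and contains $\operatorname{asc}(w)+1$ excedances. Removing this cycle gives $\Delta'=tQ_0\Delta$. By (2), the series $1+Q_1$ satisfies the same equation, and it has the same constant term. Hence
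$$d_n(t)=q_{n,1}=t\,\mathrm H_{U_{n-1,n}}(t)\qquad(n\ge2).$$

**Sources of the ingredients.** Formula (3) repackages the count for generic arrangements in [6, Section 4]; see also [5]. The bijection in the Lemma is the Lehmer code. Under that code, cutting at the last zero is the classical cut of a permutation at its largest letter, and Coron's multiplication rule is also organized by the last zero. The equation for $Y_0$ is the classical differential equation for Eulerian polynomials. For $k\ge1$, the coefficients of the equation for $P_k$ give the deletion recurrence that also follows from the semi-small decomposition [1].

## Appendix. A direct proof of formula (1)

Part A follows the proof of [6, Theorem 1]. Part B is an algebraic form of the usual blow-up computation (compare [10]). See [11] for a different elementary proof.

Let $L$ be a finite geometric lattice with least element $\hat0$ and greatest element $\hat 1$. Write $d(F,G)=\operatorname{rk}G-\operatorname{rk}F$. Let $V\subseteq L\setminus\{\hat0\}$ be closed upwards. Let $S_V$ be $\mathbb Q[x_F:F\in V]$ modulo the products of incomparable variables. Put
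$$x_{\hat0}=1,\qquad h_G=\sum_{H\ge G}x_H\quad(G\in V),\qquad \rho_{F,G}=x_F\,h_G^{\,d(F,G)}\quad(F<G\text{ in }V\cup\{\hat0\}).$$
Let $R(L,V)$ be the quotient of $S_V$ by all the $\rho_{F,G}$.

If $H\not\ge G$, then $x_Hh_G=x_Hh_{H\vee G}$ in $S_V$, because an element above $G$ that is comparable with $H$ must lie above $H$. If moreover $F\le G$ and $F\le H$, then $d(H,H\vee G)\le d(F,G)$ by semimodularity. Under these hypotheses,
$$x_H\,h_G^{\,d(F,G)}\ \text{ is a multiple of }\ \rho_{H,H\vee G}.\tag{4}$$

**A. If $L$ is the lattice of flats of $M$, then $R(L,L\setminus\{\hat0\})$ is the Chow ring of $M$.**

The linear relations of the Chow ring are the elements $h_a=\rho_{\hat0,a}$, for atoms $a$. We show that every $\rho_{F,G}$ vanishes in the Chow ring, by induction on $d=d(F,G)$. Choose an atom $a\le G$ with $a\not\le F$. Then
$$0=x_Fh_ah_G^{d-1}=x_Fh_{F\vee a}h_G^{d-1}=\rho_{F,G}+\sum_{H\ge F\vee a,\ H\not\ge G}x_Fx_Hh_G^{d-1}.$$
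For $d=1$ the sum is empty. For $d>1$ its terms vanish by induction and by (4), applied with $F\vee a$ in place of $F$.

**B. The Hilbert series of $R(L,V)$ is the sum (1), restricted to chains with $F_1,\dots,F_\ell\in V$.**

We use induction on $|V|$, for all $L$ at once. For $V=\varnothing$ both sides are $1$. Otherwise let $F$ be minimal in $V$, and put
$$x=x_F,\qquad r=\operatorname{rk}F,\qquad R_1=R(L,V\setminus\{F\}),\qquad R_2=R\bigl([F,\hat1],(F,\hat1]\bigr).$$
Let $K\subseteq R_1$ be the ideal generated by the $x_H$ with $H$ incomparable with $F$, and by the $h_G^{d(F,G)}$ with $G>F$. Separating the relations that involve $x$ gives
$$R(L,V)=T/(h_F^r),\qquad\text{where }T=R_1[x]/(xK).$$
Equivalently, $T$ is $S_V$ modulo all the $\rho$'s except $\rho_{\hat0,F}$. We need two facts.

*First, $R_1/K=R_2$.* Killing the variables incomparable with $F$ turns each $h_G$ into $h_{F\vee G}$. The surviving relations are those of $R_2$, together with the images $h_{F\vee G}^{\operatorname{rk}G}$ of the $\rho_{\hat0,G}$. These images are redundant, since $\operatorname{rk}G\ge d(F,F\vee G)$.

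*Second, $Kh_F^r=0$ in $T$.* If $H$ is incomparable with $F$, then $x_Hh_F^r=0$ by (4), applied to the pair $\hat0<F$. If $G>F$, then (4) gives $(h_F-h_G)h_G^{d(F,G)}=0$, and so $h_F^rh_G^{d(F,G)}=h_G^{\operatorname{rk}G}=0$.

By the first fact, $T=R_1\oplus xR_2[x]$ as a graded vector space, and $T/KT=R_2[x]$. By the second, multiplication by $h_F^r$ induces a surjection $R_2[x]\to h_F^rT$. This map is also injective: its composite with $T\to R_2[x]$ is multiplication by a monic polynomial in $x$. Hence
$$\operatorname{Hilb}R(L,V)=\operatorname{Hilb}R_1+\frac{t-t^r}{1-t}\operatorname{Hilb}R_2=\operatorname{Hilb}R_1+b_1(r)\operatorname{Hilb}R_2.$$
The restricted sum (1) satisfies the same recurrence, because a chain in $V$ either avoids $F$ or has $F_1=F$. This proves B. Together, A and B give (1). ∎
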